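\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ides}{\mathrm{Ides}}
\newcommand{\Lrmax}{\mathrm{Lrmax}}
\newcommand{\Lrmin}{\mathrm{Lrmin}}
\newcommand{\Rlmax}{\mathrm{Rlmax}}
\newcommand{\Iar}{\mathrm{Iar}}
\newcommand{\sk}{\mathrm{sk}}

\begin{document}

\title[A generating tree for patterns of length $5$]{A generating tree for length-$5$ patterns in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

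\begin{abstract}
A short proof is given of the theorem of Chen and Lin that $(31245,32145,31254,32154)$-avoiding permutations and $(31425,32415,31524,32514)$-avoiding permutations are related by a bijection preserving five set-valued statistics. When permutations are grown from their two largest letters, the two classes obey the same succession rule, and this rule controls all five statistics. Gao--Kitaev's conjecture and the algebraic generating function are recovered from the same rule.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\Sym_n$ for the set of permutations of $[n]:=\{1,\ldots,n\}$, regarded as words. A word of distinct integers \emph{contains} a pattern $P\in\Sym_k$ if $k$ of its letters, read from left to right, are in the same relative order as the letters of $P$; it \emph{avoids} $P$ if there are no such letters. The members of $\Sym_n$ that avoid each of $P_1,\ldots,P_r$ form the set $\Sym_n(P_1,\ldots,P_r)$. We are concerned with the two classes $\cP$ and $\cQ$ given by
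\begin{align*}
\cP_n&:=\Sym_n(31245,32145,31254,32154),\\
\cQ_n&:=\Sym_n(31425,32415,31524,32514).
\end{align*}
Interest in them comes from the following statement, now a theorem, which arose in the work of Gao and Kitaev on partially ordered patterns~\cite[Table~5]{GK}.

\begin{conj}[Gao--Kitaev]\label{conj:GK}
For $n\geq1$, we have $|\Sym_n(45312,45321,54312,54321)|=|\cP_n|$.
\end{conj}

Chen and Lin~\cite{CL} settled it by passing through $\cQ_n$, and their main theorem involves five statistics. For $\pi\in\Sym_n$,
\begin{itemize}
\item $\Ides(\pi)$ is the set of $i\in[n-1]$ such that $i+1$ lies to the left of $i$;
\item $\Lrmax(\pi)$ (resp.~$\Lrmin(\pi)$) is the set of letters that are larger (resp.~smaller) than every letter to their left;
\item $\Rlmax(\pi)$ is the set of letters that are larger than every letter to their right;
\item $\Iar(\pi)$ is the set of letters of the \emph{initial ascending run}, the longest increasing prefix of $\pi$.
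\end{itemize}
The last four make sense for any word of distinct integers.

\begin{theorem}[Chen--Lin]\label{thm:main}
For every $n\geq1$ there is a bijection $\alpha:\cP_n\to\cQ_n$ such that $\pi$ and $\alpha(\pi)$ agree in each of $\Ides$, $\Lrmax$, $\Lrmin$, $\Rlmax$ and $\Iar$.
\end{theorem}

The proof in~\cite{CL} needs an auxiliary bijection for patterns of length $4$, a separately constructed inverse, and an analysis of thirteen structural types. The purpose of this paper is to replace all of that by three short lemmas. We use generating trees, a method due to Chung, Graham, Hoggatt and Kleiman~\cite{CGHK} and West~\cite{West}. The parent of a permutation will be obtained by deleting \emph{the leftmost of its two largest letters}. This deletion already occurs in cases (b1)--(b3) of the recursion in~\cite[Section~3]{CL}. What is new here is to apply it to every permutation and to follow a single subword, the \emph{skeleton}, which evolves in the same way in both classes.

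Two other approaches to the enumeration are known. Bean, Nadeau, Pantone and Ulfarsson~\cite{BNPU} proved $|\cP_n|=|\cQ_n|$ and Conjecture~\ref{conj:GK} by computer, through generating functions. Conjecture~\ref{conj:GK} also follows from the results on shape-Wilf-equivalence and direct sums of Burstein, Han, Kitaev and Zhang~\cite{BHKZ}; these do not apply directly to $\cQ$, as $31524$ and $32514$ are not direct sums. Neither work treats the five statistics. Our proofs use no result from any of these papers.

Section~\ref{sec:2} describes the generating tree, and Section~\ref{sec:3} deduces Theorem~\ref{thm:main}. In Section~\ref{sec:4}, which is not needed for the main theorem, we return to Conjecture~\ref{conj:GK} and the generating function.

\section{A generating tree for $\cP$ and $\cQ$ via the two largest letters}\label{sec:2}

Throughout, $l,l'$ stand for letters smaller than a letter $c$, and $h,h'$ for letters larger than $c$. With this convention, the subsequences forbidden in the two classes are
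$$
c\,l\,l'\,h\,h'\quad\text{in }\cP,\qquad\qquad c\,l\,h\,l'\,h'\quad\text{in }\cQ.
$$

A \emph{site} of $\pi\in\Sym_n$ is a gap to the left of the letter $n$, that is, a factorization $\pi=u\,v\,n\,w$ in which $u,v,w$ may be empty; the gap is the one between $u$ and $v\,n\,w$. Each site produces two \emph{children} in $\Sym_{n+1}$:
$$
\pi^+=u\,(n+1)\,v\,n\,w\qquad\text{and}\qquad\pi^-=u\,n\,v\,(n+1)\,w.
$$
Every $\sigma\in\Sym_{n+1}$ arises from exactly one choice of $\pi$, site and sign: to recover $\pi$, delete the leftmost of the letters $n,n+1$ and call the other one $n$. Since $\sigma$ contains $\pi$, the parent of a member of $\cP$ or $\cQ$ stays in that class.

Let $y$ be a letter to the left of $n$ in $\pi$. Call $y$ \emph{blocked} if it is the last letter of a subsequence $c\,l\,l'$ (an occurrence of $312$ or $321$), and \emph{free} otherwise. The \emph{skeleton} $\sk(\pi)$ is the subword formed by the free letters. For instance, $\sk(3216475)=3264$.

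\begin{lemma}\label{lem:sites}
Let $\cC$ be $\cP$ or $\cQ$, and let $\pi\in\cC_n$ have skeleton $a_1\cdots a_m$. At each site, either both children belong to $\cC$ or neither does. Call the site \emph{active} in the former case.
\begin{itemize}
\item[1.] If $\cC=\cP$, then $\pi$ begins with $a_1\cdots a_m$, and the active sites are those with $u=a_1\cdots a_j$ for some $0\leq j\leq m$.
\item[2.] If $\cC=\cQ$, then the active sites are those immediately before one of the letters $a_1,\ldots,a_m,n$.
\end{itemize}
\end{lemma}

\begin{proof}
Deleting either of the two largest letters of a child leaves a word order isomorphic to $\pi$. A forbidden subsequence of the child must therefore use both of them, necessarily as $h$ and $h'$. Hence, for either sign,
\begin{itemize}
\item if $\cC=\cP$, the child leaves $\cC$ exactly when $u$ has a subsequence $c\,l\,l'$;
\item if $\cC=\cQ$, the child leaves $\cC$ exactly when there are $c\,l$ in $u$ and $l'$ in $v$.
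\end{itemize}

In $\cP$, a site is thus active if and only if $u$ has no blocked letter. Suppose that $c\,l\,l'$ precedes a letter $y$ lying to the left of $n$. Then $y<c$, since otherwise $c\,l\,l'\,y\,n$ is forbidden, and so $c\,l\,y$ blocks $y$. Consequently the free letters form a prefix of $\pi$, and item~1 follows.

In $\cQ$, the site with $v$ empty is active. Otherwise let $y$ be the first letter of $v$. If $y$ is blocked, then the site is inactive, with $l'=y$. Conversely, suppose that there are $c\,l$ in $u$ and $l'$ in $v$. Then $y<c$, since otherwise $c\,l\,y\,l'\,n$ is forbidden, and so $c\,l\,y$ blocks $y$. This gives item~2.
\end{proof}

In both classes, then, for each $0\leq j\leq m$ there is exactly one active site with $j$ free letters to its left, and if $j<m$ this site is immediately followed by $a_{j+1}$. We denote the two children at this site by $\pi_j^+$ and $\pi_j^-$, the class being understood. These are all the children of $\pi$ in its class.

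\begin{lemma}\label{lem:rule}
In both $\cP$ and $\cQ$, if $\pi$ has length $n$ and skeleton $a_1\cdots a_m$, then for $0\leq j\leq m$,
$$
\sk(\pi_j^+)=a_1\cdots a_j\qquad\text{and}\qquad\sk(\pi_j^-)=a_1\cdots a_j\,n\,a_{j+1},
$$
where $a_{j+1}$ is omitted when $j=m$.
\end{lemma}

\begin{proof}
Whether a letter is blocked depends only on the prefix ending with it. So the free letters of $u$ are still $a_1,\ldots,a_j$ in both children, which proves the first formula. In $\pi_j^-=u\,n\,v\,(n+1)\,w$, the letter $n$ is free, being larger than all earlier letters. Suppose that $v$ is nonempty, with first letter $y$. The letter $n$ cannot help to block $y$: it is too large to be $l$, and it cannot be $c$ because it is adjacent to $y$. Thus $y$ is free in $\pi_j^-$ exactly when it is free in $\pi$, that is, when $j<m$, and then $y=a_{j+1}$. Every later letter $z$ of $v$ is blocked by $n\,y\,z$.
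\end{proof}

\section{The bijection $\alpha$ and proof of Theorem~\ref{thm:main}}\label{sec:3}

{\bf The construction of $\alpha$.} Set $\alpha(1)=1$ and
\begin{equation}\label{eq:alpha}
\alpha(\pi_j^{\pm})=\alpha(\pi)_j^{\pm},
\end{equation}
where the child on the left is taken in $\cP$ and the child on the right in $\cQ$. Suppose that $\alpha:\cP_n\to\cQ_n$ is a bijection preserving the skeleton, as it is for $n=1$. Then the children of $\pi$ and of $\alpha(\pi)$ are indexed by the same pairs $(j,\pm)$. As every permutation of length $n+1$ has a unique parent, \eqref{eq:alpha} defines a bijection $\cP_{n+1}\to\cQ_{n+1}$, and this bijection preserves the skeleton by Lemma~\ref{lem:rule}. By induction, $\alpha$ is a skeleton-preserving bijection for all $n$.

It remains to read off the statistics.

\begin{lemma}\label{lem:stat}
Let $\pi$ be a member of $\cP_n$ or $\cQ_n$ with skeleton $a_1\cdots a_m$.
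\begin{itemize}
\item[1.] The words $\pi$ and $a_1\cdots a_m\,n$ have the same $\Lrmax$ and the same $\Iar$.
\item[2.] For $0\leq j\leq m$, the sets $\Rlmax$, $\Lrmin$ and $\Ides$ of $\pi_j^{\pm}$ are obtained from those of $\pi$ as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 & \pi_j^+ & \pi_j^-\\ \hline
\Rlmax & \text{add } n+1 & \text{replace } n \text{ by } n+1\\
\Lrmin & \text{add } n+1 \text{ if } j=0 & \text{add } n \text{ if } j=0\\
\Ides & \text{add } n & \text{intersect with } [n-2], \text{ then add } n-1\\
 & & \text{if } n\geq2 \text{ and } n-1\notin\{a_1,\ldots,a_j\}
\end{array}
$$
\end{itemize}
\end{lemma}

\begin{proof}
Neither a blocked letter nor a letter to the right of $n$ is a left-to-right maximum, so deleting these letters does not change $\Lrmax$. A blocked letter is preceded by an inversion $c\,l$. Hence either the initial ascending run ends with $n$ and all its other letters are free, or this run and the letter just after it consist of free letters. In both cases $\Iar$ is unchanged, and item~1 holds.

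For item~2, compare $\pi=u\,v\,n\,w$ with $u\,(n+1)\,v\,n\,w$ and $u\,n\,v\,(n+1)\,w$. A letter smaller than $n$ is a right-to-left maximum, or a left-to-right minimum, in all three words or in none. The first row follows at once. So does the second, because $u$ is empty exactly when $j=0$ (the first letter of a nonempty $u$ is free).

In $\pi_j^+$, the letters of $[n]$ keep their order and $n+1$ precedes $n$. In $\pi_j^-$, the letters of $[n-1]$ keep their order, $n$ precedes $n+1$, and $n$ precedes $n-1$ exactly when $n-1$ is not in $u$. If $n-1$ lies in $u$, then it is a left-to-right maximum of $\pi$ and hence free. Thus $n-1$ lies in $u$ if and only if it is one of $a_1,\ldots,a_j$. This proves the third row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bijection $\alpha$ preserves the skeleton, and therefore $\Lrmax$ and $\Iar$ by item~1 of Lemma~\ref{lem:stat}. The rules in item~2 involve only $n$, $j$, the sign and the skeleton. So \eqref{eq:alpha} and induction on $n$ show that $\alpha$ preserves $\Rlmax$, $\Lrmin$ and $\Ides$ as well.
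\end{proof}

\begin{example}
To compute $\alpha(3264715)$, list its ancestors in $\cP$ and repeat the same steps in $\cQ$. A dot marks the site used in the next step.
$$
\begin{array}{c|l|l|l}
(j,\pm) & \text{in }\cP & \text{in }\cQ & \text{skeleton}\\ \hline
 & {\cdot}1 & {\cdot}1 & \emptyset\\
(0,-) & {\cdot}12 & {\cdot}12 & 1\\
(0,-) & {\cdot}213 & {\cdot}213 & 21\\
(0,-) & 32{\cdot}14 & 321{\cdot}4 & 32\\
(2,-) & 324{\cdot}15 & 3214{\cdot}5 & 324\\
(3,+) & 32{\cdot}4615 & 321{\cdot}465 & 324\\
(2,-) & 3264715 & 3216475 & 3264
\end{array}
$$
Hence $\alpha(3264715)=3216475$. Both permutations have $\Ides=\{1,2,5\}$, $\Lrmax=\{3,6,7\}$, $\Lrmin=\{1,2,3\}$, $\Rlmax=\{5,7\}$ and $\Iar=\{3\}$.
\end{example}

\section{Revisiting Gao--Kitaev's conjecture}\label{sec:4}

Chen and Lin reported that they had found no succession rule for $\cP$, and they obtained the results of this section through inversion sequences~\cite[Section~4]{CL}. Lemma~\ref{lem:rule} supplies such a rule. Label a permutation in $\cP$ by the length of its skeleton. The root has label $0$, and the children of a vertex with label $m$ have the labels
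\begin{equation}\label{eq:rule}
\underbrace{0,\,1,\,\ldots,\,m}_{\text{sign }+},\qquad
\underbrace{2,\,3,\,\ldots,\,m+1,\,m+1}_{\text{sign }-},
\end{equation}
where the second list has $m+1$ terms, and is the single label $1$ when $m=0$.

\subsection{A refinement of Gao--Kitaev's conjecture}

\begin{proposition}
For $n\geq1$, there is a bijection
$$
\gamma:\cP_n\to\Sym_n(45312,45321,54312,54321)
$$
with $\Lrmax(\gamma(\pi))=\Rlmax(\pi)$. In particular, Conjecture~\ref{conj:GK} holds.
\end{proposition}

\begin{proof}
Reversal maps the target onto the set $\cR_n$ of permutations with no subsequence $l\,l'\,c\,h\,h'$. As in the first paragraph of the proof of Lemma~\ref{lem:sites}, a site of $\pi\in\cR_n$ is active exactly when $u$ avoids $123$ and $213$. Label $\pi$ by the greatest length $m$ of such a $u$, so that the active sites are those where $u$ has length $j$ with $0\leq j\leq m$.

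At such a site, $\pi^+$ has label $j$. If $j\geq2$, then $u\,n$ contains $123$ or $213$, so $\pi^-$ has label $j$. If $j\leq1$, then $n$ belongs to no occurrence of these two patterns in $u\,n\,v$, so $\pi^-$ has label $m+1$. Up to order, these are the two lists in~\eqref{eq:rule}. Recursively matching children of equal sign and label gives a bijection $\cP_n\to\cR_n$. It preserves $\Rlmax$, because the first row of the table in Lemma~\ref{lem:stat} depends only on $n$ and the sign, and holds at any site of any permutation. Composing with reversal gives $\gamma$.
\end{proof}

\subsection{The generating function}
We apply the kernel method to~\eqref{eq:rule} in the standard way; see~\cite{BBDFGG}.

\begin{theorem}[Chen--Lin]
We have
$$
A(t):=\sum_{n\geq1}|\cP_n|\,t^n=\frac{t\,(3-4t-\sqrt{1-8t})}{2-4t+4t^2}.
$$
\end{theorem}

\begin{proof}
Let $F(x)$ be the sum of $t^nx^m$ over all members of $\cP$, where $n\geq1$ is the length and $m$ is the label, so that $F(1)=A$. The sum of $x^k$ over the labels $k$ in~\eqref{eq:rule} is $(1+x^2-2x^{m+2})/(1-x)$. Therefore
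$$
(1-x+2tx^2)\,F(x)=t(1-x)+t(1+x^2)\,A.
$$
The coefficient of each $t^n$ in $F$ is a polynomial in $x$, so we may substitute the power series $X=2/(1+\sqrt{1-8t})$, which satisfies $X-1=2tX^2$. The left side vanishes, and we get
$$
A=\frac{X-1}{1+X^2}=\frac{2t}{1+X^{-2}}=\frac{4t}{3-4t+\sqrt{1-8t}}.
$$
Rationalizing the denominator gives the stated formula.
\end{proof}

\section{Final remarks, open problems}

In~\cite{CL}, a bijection between $\Sym_n(3124,3214)$ and $\Sym_n(3142,3241)$ is an ingredient of the proof of Theorem~\ref{thm:main}. Here such a bijection is a by-product. Appending $n+1$ identifies these two sets with the members of $\cP_{n+1}$ and $\cQ_{n+1}$ having $\Rlmax=\{n+1\}$. Thus $\alpha$ restricts to a bijection between them, which preserves $\Ides$, $\Lrmax$, $\Lrmin$ and $\Iar$.

Chen and Lin listed thirteen classes with the generating function $A(t)$, and the list was confirmed by computer in~\cite{BNPU}. Up to symmetry, we have shown that three of them follow the rule~\eqref{eq:rule}. It is natural to ask which of the others do, and which set-valued statistics the resulting bijections can preserve.

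\begin{thebibliography}{9}

\bibitem{BBDFGG}
C. Banderier, M. Bousquet-M\'elou, A. Denise, P. Flajolet, D. Gardy and D. Gouyou-Beauchamps, Generating functions for generating trees, Discrete Math. \textbf{246} (2002), 29--55.

\bibitem{BNPU}
C. Bean, \'E. Nadeau, J. Pantone and H. Ulfarsson, Permutations avoiding bipartite partially ordered patterns have a regular insertion encoding, arXiv:2312.07716.

\bibitem{BHKZ}
A. Burstein, T. Han, S. Kitaev and P.B. Zhang, On (shape-)Wilf-equivalence of certain sets of (partially ordered) patterns, Electron. J. Combin. \textbf{32}(1) (2025), \#P1.7.

\bibitem{CL}
J.N. Chen and Z. Lin, A bijection for length-$5$ patterns in permutations, arXiv:2211.06871.

\bibitem{CGHK}
F.R.K. Chung, R.L. Graham, V.E. Hoggatt Jr. and M. Kleiman, The number of Baxter permutations, J. Combin. Theory Ser. A \textbf{24} (1978), 382--394.

\bibitem{GK}
A.L.L. Gao and S. Kitaev, On partially ordered patterns of length $4$ and $5$ in permutations, Electron. J. Combin. \textbf{26}(3) (2019), \#P3.26.

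\bibitem{West}
J. West, Generating trees and the Catalan and Schr\"oder numbers, Discrete Math. \textbf{146} (1995), 247--262.

\end{thebibliography}

\end{document}
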